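\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\KK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the De Giorgi conjecture]{A short proof of the De Giorgi conjecture\\ on elliptic regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semilinear wave equation, elliptic regularization, convexity}
\subjclass{35L71}

\begin{abstract}
We give a short proof of De Giorgi's conjecture on the variational approximation of semilinear waves, on finite and infinite time intervals alike. The energy estimate comes from one explicit test function and the convexity of the potential.
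\end{abstract}

\maketitle

\section{Introduction}

{\sc De Giorgi} \cite{DG} suggested constructing semilinear waves from the minimizers of
\[
I_\eps(u):=\int_{\R^d\times(0,T)}\e^{-t/\eps}\left(|u_{tt}|^2+\eps^{-2}|\nabla u|^2+\eps^{-2}|u|^p\right)dx\,dt
\]
under the constraints
\begin{equation}\label{IC}
u(\cdot,0)=u^0,\qquad u_t(\cdot,0)=u^1.
\end{equation}

\begin{conjecture}\label{conj}
Take $T=\infty$, an even integer $p\ge4$, and $u^0,u^1\in C_0^\infty(\R^d)$. As $\eps\to0$, the minimizers $u^\eps$ of $I_\eps$ subject to \eqref{IC} converge to a solution of
\begin{equation}\label{PDE}
u_{tt}-\Delta u+\frac p2|u|^{p-2}u=0.
\end{equation}
\end{conjecture}

The Euler--Lagrange equation of $I_\eps$ is \eqref{PDE} with the extra terms $\eps^2u_{tttt}-2\eps u_{ttt}$, whence the name \emph{elliptic regularization}. The conjecture was proved by {\sc Stefanelli} \cite{St} for $T<\infty$ and by {\sc Serra \& Tilli} \cite{ST1} for $T=\infty$. In both papers, as here, the limit is taken along subsequences and \eqref{PDE} is understood in the sense of distributions.

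This note obtains both results from one elementary computation. Denote the energy by
\[
\EE(u,z):=\frac12\int_{\R^d}\left(|z|^2+|\nabla u|^2+|u|^p\right)dx .
\]

\begin{theorem}\label{main}
Let $0<T\le\infty$, $p\ge2$, and $u^0,u^1\in H^1(\R^d)\cap L^p(\R^d)$. For every $\eps\in(0,1]$, the functional $I_\eps$ has a unique minimizer $u^\eps$ subject to \eqref{IC}. Every sequence $\eps\to0$ has a subsequence along which $u^\eps\to u$ almost everywhere and
\begin{equation}\label{weak}
u^\eps\to u\quad\text{weakly in }H^1(\R^d\times(0,S))\cap L^p(\R^d\times(0,S))
\end{equation}
for all finite $S\le T$, where $u$ is a distributional solution of \eqref{PDE} in $\R^d\times(0,T)$.

Moreover, $u$ satisfies \eqref{IC}, and $\EE(u(t),u_t(t))\le\EE(u^0,u^1)$ for almost every $t\in(0,T)$.
\end{theorem}

For $T<\infty$, the first part contains the main theorem of \cite{St}. What is new here is the proof, and specifically the proof of the following bound, in which the whole difficulty lies.

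\begin{lemma}[Energy estimate]\label{ee}
In the setting of Theorem~\emph{\ref{main}}, for all $0\le a<b\le T$ with $b$ finite,
\begin{equation}\label{ap}
\int_a^b\EE(u^\eps,u^\eps_t)\,dt\le(b-a+\eps)\,E_\eps,
\qquad
E_\eps:=\int_0^\infty\e^{-s}\,\EE(u^0+\eps su^1,u^1)\,ds.
\end{equation}
\end{lemma}

The last integrand is at most $C\e^{-s}(1+s^p)$. Hence $E_\eps$ is bounded for $\eps\in(0,1]$, and $E_\eps\to\EE(u^0,u^1)$ as $\eps\to0$.

To prove the lemma we fix a time $\tau$ and test the Euler--Lagrange equation with the function $v$ determined by
\begin{equation}\label{idea}
v_t=\e^{\min\{t,\tau\}/\eps}\,u^\eps_t-u^1,\qquad v(0)=0.
\end{equation}
This function is as regular as $u^\eps$ and has zero initial data, so it is admissible as it stands. The computation is in Section~\ref{apri}. Section~\ref{limit} contains the passage to the limit, which is standard, and Subsection~\ref{comments} discusses the scope of the argument.

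The two original proofs reach the energy estimate differently. In \cite{St} the fourth-order equation is formally multiplied by $(1+T-t)(u_t-u^1)$. The computation is then justified by time discretization and a $\Gamma$-convergence theorem. In \cite{ST1} the minimizer is compared with its time reparametrizations. This shows that an approximate energy is monotone, and further estimates bound its initial value and recover the bounds on $u^\eps$ from it. The latter method was developed in \cite{ST2,TT} and is still the one used in the recent paper \cite{KSV}; see \cite{Survey} for a survey. The proof below needs no discretization, reparametrization, or approximation of any kind, and it treats finite and infinite $T$ in the same lines.

We owe several ideas to earlier work. Estimating the kinetic energy at one time together with an exponential average of the future potential energy, as in \eqref{key} below, is due to {\sc Serra \& Tilli} \cite{ST1,ST2}. Comparing a minimizer with an exponential average of its own past and then using convexity is a device of {\sc B\"ogelein, Duzaar, \& Marcellini} \cite{BDM} for parabolic problems. For $t\le\tau$, the function $\e^{-t/\eps}v$ is the difference between $u^\eps$ and such an average, up to a term in $u^1$. Subsection~\ref{equation} follows \cite{St}. We are not aware of an earlier use of \eqref{idea} for the hyperbolic problem.

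\section{Energy estimate}\label{apri}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\R^d)$. For $u,z\in V:=H^1(\R^d)\cap L^p(\R^d)$, let
\[
\phi(u):=\frac12\int_{\R^d}\left(|\nabla u|^2+|u|^p\right),\qquad
\langle Au,z\rangle:=\int_{\R^d}\left(\nabla u\cdot\nabla z+\frac p2|u|^{p-2}u\,z\right).
\]
Thus $\EE(u,z)=\frac12\|z\|^2+\phi(u)$, and $A:V\to V'$ is the derivative of the convex functional $\phi$. In particular,
\begin{equation}\label{convex}
\langle Au,u-z\rangle\ge\phi(u)-\phi(z)\qquad\forall u,z\in V.
\end{equation}

Let $\UU$ be the linear space of functions $u$ such that $I_\eps(u)<\infty$ and $u\in H^2(0,S;L^2(\R^d))$ for all finite $S\le T$. Such functions also belong to $L^2(0,S;V)$. The admissible class is
\[
\KK(u^0,u^1):=\{u\in\UU\ :\ u(0)=u^0,\ u_t(0)=u^1\},
\]
and it contains $\ell(t):=u^0+tu^1$.

For each finite $S\le T$, a minimizing sequence is bounded in $H^2(0,S;L^2(\R^d))$, in $L^2(0,S;H^1(\R^d))$, and in $L^p(\R^d\times(0,S))$. Weak lower semicontinuity on each $(0,S)$ therefore gives a minimizer $u^\eps$, which is unique by strict convexity. Differentiating $I_\eps(u^\eps+rv)$ at $r=0$ yields
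\begin{equation}\label{var}
\int_0^T\e^{-t/\eps}\Big(\eps^2(u^\eps_{tt},v_{tt})+\langle Au^\eps,v\rangle\Big)dt=0\qquad\forall v\in\KK(0,0).
\end{equation}
In the rest of this section we write $u$ for $u^\eps$.

\subsection{The test function}

The usual energy multiplier $u_t$ corresponds to $v=\e^{t/\eps}u_t$ in \eqref{var}. This has one derivative too many and the wrong initial data. We prescribe $v_t$ instead of $v$.

Fix $\tau\in[0,T)$ and let $g(t):=\e^{\min\{t,\tau\}/\eps}$. This function is bounded, Lipschitz continuous, and nondecreasing, with $g(0)=1$ and
\begin{equation}\label{g}
\eps\,\e^{-t/\eps}g'(t)=\mathbf 1_{(0,\tau)}(t)\quad\text{for a.e. }t.
\end{equation}
Define
\begin{equation}\label{v}
v(t):=u(t)-\ell(t)+\int_0^tg'(s)\big(u(t)-u(s)\big)\,ds .
\end{equation}
Equivalently, $v=gu-\ell-\int_0^tg'u\,ds$, so that
\begin{equation}\label{dv}
v_t=gu_t-u^1,\qquad v_{tt}=gu_{tt}+g'u_t,\qquad v(0)=v_t(0)=0.
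\end{equation}
Since $g'$ is bounded and vanishes for $t>\tau$, the function $g'u_t$ lies in $L^2(0,T;L^2(\R^d))$, and $t\mapsto\int_0^tg'u\,ds$ is bounded in $V$. As $g$ is bounded, it follows that $I_\eps(v)<\infty$. Hence $v\in\KK(0,0)$.

\subsection{Proof of Lemma \ref{ee}}

We bound the two terms of \eqref{var} from below. For the first one, use \eqref{dv}, drop the term $g\|u_{tt}\|^2\ge0$, and apply \eqref{g}:
\begin{equation}\label{kin}
\int_0^T\e^{-t/\eps}\eps^2(u_{tt},v_{tt})\,dt
\ge\eps\int_0^\tau(u_{tt},u_t)\,dt
=\frac\eps2\|u_t(\tau)\|^2-\frac\eps2\|u^1\|^2.
\end{equation}
For the second one, apply \eqref{convex} to each of the differences in \eqref{v}. Since $g'\ge0$, for almost every $t$ we get
\[
\langle Au(t),v(t)\rangle\ge g(t)\,\phi(u(t))-\phi(\ell(t))-\int_0^tg'(s)\,\phi(u(s))\,ds.
\]
Multiply by $\e^{-t/\eps}$ and integrate over $(0,T)$. The first term on the right contributes
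\[
\int_0^\tau\phi(u)\,dt+\int_\tau^T\e^{-(t-\tau)/\eps}\phi(u)\,dt .
\]
For the last term, Fubini's theorem, the bound $\int_s^T\e^{-t/\eps}dt\le\eps\,\e^{-s/\eps}$, and \eqref{g} give
\[
\int_0^T\e^{-t/\eps}\int_0^tg'(s)\,\phi(u(s))\,ds\,dt\le\int_0^\tau\phi(u)\,ds.
\]
The two integrals over $(0,\tau)$ are finite and cancel, leaving
\begin{equation}\label{pot}
\int_0^T\e^{-t/\eps}\langle Au,v\rangle\,dt
\ge\int_\tau^T\e^{-(t-\tau)/\eps}\phi(u)\,dt-\int_0^\infty\e^{-t/\eps}\phi(\ell)\,dt.
\end{equation}
By \eqref{var}, the left-hand sides of \eqref{kin} and \eqref{pot} add up to zero. Dividing by $\eps$, we obtain
\begin{equation}\label{key}
\frac12\|u_t(\tau)\|^2+\frac1\eps\int_\tau^T\e^{-(t-\tau)/\eps}\phi(u(t))\,dt\le E_\eps\qquad\forall\tau\in[0,T).
\end{equation}

Now replace the upper limit $T$ by $b$ in \eqref{key} and integrate over $\tau\in(a,b)$:
\[
\int_a^b\left(\frac12\|u_t\|^2+\big(1-\e^{-(t-a)/\eps}\big)\phi(u)\right)dt\le(b-a)E_\eps .
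\]
For $\tau=a$, \eqref{key} also gives $\int_a^b\e^{-(t-a)/\eps}\phi(u)\,dt\le\eps E_\eps$. The sum of these two inequalities is \eqref{ap}. \qed

\section{Proof of the Conjecture}\label{limit}

\subsection{The equation}\label{equation}

By \eqref{ap} and $u^\eps(0)=u^0$, the family $u^\eps$ is bounded in $H^1(\R^d\times(0,S))\cap L^p(\R^d\times(0,S))$ for each finite $S\le T$. Rellich's theorem and a diagonal argument give a subsequence which satisfies \eqref{weak} and converges to $u$ in $L^2(B\times(0,S))$ for every ball $B$, as well as almost everywhere.

The functions $|u^\eps|^{p-2}u^\eps$ are bounded in $L^{p/(p-1)}(\R^d\times(0,S))$ and converge almost everywhere to $|u|^{p-2}u$. Hence they converge weakly in that space to the same limit. Consequently,
\begin{equation}\label{convA}
\int_0^T\langle Au^\eps,w\rangle\,dt\to\int_0^T\langle Au,w\rangle\,dt\qquad\forall w\in C_0^\infty(\R^d\times[0,T)).
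\end{equation}

Given $w\in C_0^\infty(\R^d\times(0,T))$, take $v=\e^{t/\eps}w$ in \eqref{var}. Then
\[
\eps^2\e^{-t/\eps}v_{tt}=w+2\eps w_t+\eps^2w_{tt}=:w^\eps,
\]
and an integration by parts gives
\[
\int_0^T\Big(-(u^\eps_t,w^\eps_t)+\langle Au^\eps,w\rangle\Big)dt=0.
\]
Since $w^\eps_t\to w_t$ strongly in $L^2$, we can pass to the limit by \eqref{weak} and \eqref{convA}. Thus $u$ solves \eqref{PDE} in the sense of distributions. This proves the first part of Theorem~\ref{main}, which is all that Conjecture~\ref{conj} asks for.

\subsection{Energy inequality and initial conditions}

By weak lower semicontinuity, \eqref{ap} gives $\int_a^b\EE(u,u_t)\,dt\le(b-a)\,\EE(u^0,u^1)$ for all $a$ and $b$ as in the lemma. The energy inequality follows at every Lebesgue point. The condition $u(0)=u^0$ is preserved under the convergence \eqref{weak}.

For the initial velocity, let $w\in C_0^\infty(\R^d\times[0,T))$ and subtract from $\e^{t/\eps}w$ its first-order Taylor polynomial at $t=0$. That is, take
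\[
v=\e^{t/\eps}(w-r^\eps)\in\KK(0,0),\qquad
r^\eps(t):=\e^{-t/\eps}\Big(w(0)+tw_t(0)+\frac t\eps\,w(0)\Big).
\]
We still have $\eps^2\e^{-t/\eps}v_{tt}=w^\eps$, so \eqref{var} becomes
\begin{equation}\label{vel}
\int_0^T\Big(-(u^\eps_t,w^\eps_t)+\langle Au^\eps,w\rangle\Big)dt=(u^1,w^\eps(0))+\int_0^T\langle Au^\eps,r^\eps\rangle\,dt.
\end{equation}
Here $\|r^\eps(t)\|_V\le C\e^{-t/(2\eps)}$, and $\|Az\|_{V'}\le C(1+\phi(z))$ for $z\in V$ by H\"older's inequality. Applying \eqref{ap} on each of the intervals $(n\eps,(n+1)\eps)\cap(0,T)$, we bound the modulus of the last integral in \eqref{vel} by
\[
C\sum_{n\ge0}\e^{-n/2}(\eps+2\eps E_\eps)\le C'\eps,
\]
with constants independent of $\eps$. In the limit,
\[
\int_0^T\Big(-(u_t,w_t)+\langle Au,w\rangle\Big)dt=(u^1,w(0)).
\]
By the energy inequality, $Au\in L^\infty(0,T;V')$. Since $C_0^\infty(\R^d)$ is dense in $V$, the last identity says that $u_t(t)=u^1-\int_0^tAu\,ds$ in $V'$ for almost every $t$. Hence $u_t$ has a continuous representative with values in $V'$, and $u_t(0)=u^1$. The proof of Theorem~\ref{main} is complete. \qed

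\subsection{Comments and extensions}\label{comments}

By \eqref{key}, the maps $u^\eps:[0,T)\to L^2(\R^d)$ are uniformly Lipschitz continuous. The convergence in $L^2(B\times(0,S))$ therefore improves to convergence in $C([0,S];L^2(B))$. If the Cauchy problem has only one solution with the properties listed in Theorem~\ref{main}, the whole family $u^\eps$ converges in this sense. As in \cite{St,ST1}, convergence of the whole family is not asserted otherwise.

The power form of the nonlinearity played no role in Lemma~\ref{ee}. The same proof applies to Klein--Gordon equations, where $\phi$ contains an additional term $m^2\|u\|^2/2$. It also applies on a bounded Lipschitz domain with homogeneous Dirichlet conditions, with $|u|^p$ replaced by $F(u)$ for any convex $F\in C^1(\R)$ such that
\[
F(r)\ge\max\{0,\ |r|^p/C-C\},\qquad |F'(r)|\le C(1+|r|^{p-1}).
\]

In fact, Lemma~\ref{ee} does not even need differentiability. For $0<r\le\e^{-\tau/\eps}$,
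\[
u^\eps(t)-rv(t)=\big(1-rg(t)\big)u^\eps(t)+r\ell(t)+r\int_0^tg'(s)\,u^\eps(s)\,ds
\]
is a convex combination of $u^\eps(t)$, $\ell(t)$, and past values of $u^\eps$, where $v$ is given by \eqref{v}. Insert this in $I_\eps(u^\eps)\le I_\eps(u^\eps-rv)$, apply Jensen's inequality, divide by $r$, and let $r\downarrow0$. The computation of Section~\ref{apri} then gives \eqref{key} and \eqref{ap} for every convex lower semicontinuous $\phi:L^2(\R^d)\to[0,\infty]$ with $E_\eps<\infty$. Convexity, however, is essential to our argument. Nonconvex potentials, which the reparametrization method of \cite{ST2} can handle, are not covered.

\end{document}
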